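\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[theorem]
\numberwithin{equation}{section}

\DeclareMathOperator{\dv}{div}
\newcommand{\iinf}{\mathrm{i}\infty}
\newcommand{\HH}{\mathfrak{H}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\SL}{\mathit{SL}(2,\mathbb{Z})}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\begin{document}

\title[Hypergeometric Transformations by Cancellation of Poles]
{Algebraic Hypergeometric Transformations\\ by Cancellation of Poles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 11F03; Secondary 33C05}

\begin{abstract}
A short proof is given of Maier's theorems attaching an algebraic
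hypergeometric transformation to the covering of a genus-zero modular curve
$X_0(N)$ by $X_0(N^2)$.  The twelfth power of the multiplier is a quotient of
denominators of $j(\tau)$ and $j(N\tau)$, and in its divisor the poles of
these two functions cancel without having to be located.  No classification
of cusps is needed, nor any uniqueness theorem for Fuchsian equations.  The
genus of $X_0(N^2)$ plays no role, so the relation that Maier obtained in
positive genus, up to accessory parameters, is always an equality.
\end{abstract}

\maketitle

\section{Introduction}

Few hypergeometric series reproduce themselves under a change of variable of
degree greater than two.  A celebrated exception occurs in Ramanujan's
identity
\begin{equation}
\label{eq:cubic}
{}_2F_1\left(\tfrac13,\tfrac23;1;1-\Bigl(\frac{1-\xi}{1+2\xi}\Bigr)^3\right)
=(1+2\xi)\,{}_2F_1\left(\tfrac13,\tfrac23;1;\xi^3\right),
\end{equation}
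proved by the Borweins~\cite{BB} and again in~\cite{BBG,Chan}.
Maier~\cite{M1} placed it in a family.  To each $N>1$ for which $X_0(N)$ has
genus zero, with Hauptmodul~$x_N$, he attached a function~$h_N$ built from
${}_2F_1(\frac1{12},\frac5{12};1;\cdot)$.  His main results, Theorems 5.1
and~5.3 of~\cite{M1}, relate $h_N(x_N(\tau))$ to $h_N(x_N(N\tau))$ by an
algebraic multiplier, which his Proposition~5.4 makes explicit.  The case
$N=3$ is~(\ref{eq:cubic}).

The proof in~\cite{M1} determines how the cusps of $X_0(N)$ lift to
$X_0(N^2)$, lifts a Fuchsian equation along two maps, matches the exponents,
and appeals to a uniqueness theorem for uniformizing equations.  When
$X_0(N^2)$ has positive genus the last step leaves some accessory parameters
undetermined, and the conclusion is an equivalence weaker than equality.  For
$N=6,7$ equality is then verified by computation.  The sequel~\cite{M2}
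extends the genus-zero theorem to other coverings of genus zero.
Otsubo~\cite{Otsubo} has short proofs of the cases $N=2,3,4$, with a free
parameter added, which rest on calculations with the individual differential
equations.

In this article we prove all three results, with equality at all fourteen
levels $N=2,\dots,10,12,13,16,18,25$, from one observation.  Write
\[
j=\frac{E_4^3}{\Delta}=\frac{P(x_N)}{Q(x_N)}
\]
with $P,Q$ coprime polynomials.  Both fractions are in lowest terms, so their
denominators vanish to the same order wherever $x_N$ is finite.  But
$h_N(x_N)^{12}$ is a constant times the quotient of these denominators.  The
multiplier is therefore controlled by the poles of $x_N(\tau)$ and
$x_N(N\tau)$ alone, which is what the theorems assert.

The septic transformation \cite[Prop.~6.4]{M1} shows how little is involved.
It lives on a curve of genus~$1$, but the proof never refers to that curve.

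\begin{proposition}
Let $x=49\,\eta(7\tau)^4/\eta(\tau)^4$ and $x'(\tau)=x(7\tau)$.  With
$P(z)=(z^2+5z+1)^3(z^2+13z+49)$, let
\[
h_7(z)=[P(z)/49]^{-1/12}\,
{}_2F_1\left(\tfrac1{12},\tfrac5{12};1;1728z/P(z)\right).
\]
Then $h_7(x)=7\,[x^7/x']^{-1/12}\,h_7(x')$ near $\tau=\iinf$.
\end{proposition}
\begin{proof}
Klein's formula $j=P(x)/x$ and Proposition~\ref{prop:twelfth} below give
$h_7(x)^{12}=49\Delta/x$.  Also $x^6=7^{12}\Delta(7\tau)/\Delta(\tau)$, since
$\Delta=\eta^{24}$.  Hence $[h_7(x')/h_7(x)]^{12}=7^{-12}x^7/x'$.
\end{proof}

The ingredients are old.  The hypergeometric formula for $E_4^{1/4}$, which we
reprove, goes back to Dedekind, Klein and Fricke; see~\cite{Stiller} and
\cite[\S5.4]{Zagier}.  The closest earlier statement is Maier's own
Proposition~4.9 in~\cite{M1}, which expresses $h_N$ through $\eta^2$ and~$Q$
and finds its orders from the cusp widths, though his proofs of the main
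theorems make no use of it.  The view of a multiplier as a quotient of two
modular forms appears in \cite[\S7]{M1} and in~\cite{M2}, where eta products
for the $h_N$ are worked out; Tu and Yang~\cite{TY} likewise obtain
transformations by comparing automorphic forms.  Our contribution is to find
the divisor of the multiplier by cancellation, uniformly in~$N$ and in any
genus, with no cusp widths, eta products or multiplier systems.

Section~\ref{sec:curves} fixes notation and lists the textbook facts that are
assumed.  Sections \ref{sec:poles} and~\ref{sec:twelfth} contain the lemmas,
and Section~\ref{sec:key} the theorems.  The six explicit transformations are
recovered in Section~\ref{sec:explicit}, from classical data tabulated in an
appendix.  Section~\ref{sec:extensions} extends the result to arbitrary
subgroups of genus zero.

\section{Curves and Coverings}
\label{sec:curves}

Let $\tau$ range over the upper half-plane~$\HH$, and let
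$q=e^{2\pi\mathrm{i}\tau}$.  A prime always denotes the substitution
$\tau\mapsto N\tau$, so that $g'(\tau)=g(N\tau)$.  The facts below may be
found in~\cite{DS,Zagier}.

The Eisenstein series $E_2,E_4,E_6=1+O(q)$ satisfy Ramanujan's
equations~\cite{Ramanujan}
\begin{equation}
\label{eq:ram}
q\frac{dE_2}{dq}=\frac{E_2^2-E_4}{12},\quad
q\frac{dE_4}{dq}=\frac{E_2E_4-E_6}{3},\quad
q\frac{dE_6}{dq}=\frac{E_2E_6-E_4^2}{2}.
\end{equation}
The functions $E_4$ and $\Delta=(E_4^3-E_6^2)/1728=q+O(q^2)$ are modular forms
of weights $4$ and~$12$ for $\SL$, and $\Delta$ has no zero on~$\HH$.  So the
poles of $j=E_4^3/\Delta$ are exactly the cusps.

On the compact Riemann surface $X_0(N)$ the functions $j,j',\Delta'/\Delta$
are meromorphic, and $j$ has degree $\psi=\psi(N)=N\prod_{p\mid N}(1+1/p)$.
Thus $X_0(N^2)\to X_0(N)$ has degree~$N$.  The map $w_N:\tau\mapsto-1/(N\tau)$
induces an involution of $X_0(N)$ which exchanges the cusps $[0],[\iinf]$ and
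the functions $j,j'$.

When $N>1$ and $X_0(N)$ has genus zero, let $x=x_N$ be the Hauptmodul with
divisor $[\iinf]-[0]$ such that $x\circ w_N=q^{-1}+O(1)$.  Comparison of
divisors gives $x\circ w_N=\kappa_N/x$ for a constant $\kappa_N\neq0$.  Since
$N\tau=w_Nw_{N^2}\tau$,
\begin{equation}
\label{eq:fricke}
x'=\kappa_N/(x\circ w_{N^2}).
\end{equation}
So $x'$, like~$x$, is a function of degree~$N$ on $X_0(N^2)$.  Write
\begin{equation}
\label{eq:PQ}
j=P(x)/Q(x),\qquad j'=P^*(x)/Q^*(x)
\end{equation}
in lowest terms, with $Q,Q^*$ monic.  Both fractions have degree~$\psi$ and
are infinite at $x=0,\infty$.  Hence $\deg P=\deg P^*=\psi$ and
$Q(0)=0\neq P(0)$.

\begin{definition}[{\cite[Def.~4.7]{M1}}]
\label{def:h}
For $z$ near~$0$,
\[
h_N(z):=[P(z)/P(0)]^{-1/12}\,
{}_2F_1\left(\tfrac1{12},\tfrac5{12};1;1728\,Q(z)/P(z)\right).
\]
\end{definition}

Here and elsewhere, roots are chosen so that each prefactor equals~$1$ at the
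base point $z=0$ or $\tau=\iinf$.

\section{Liftings of Poles}
\label{sec:poles}

Let $(v)_\infty$ denote the divisor of poles of a meromorphic function~$v$.
The first two lemmas express, for each of our two fractions, the elementary
fact that a reduced denominator vanishes where the fraction has its poles.

\begin{lemma}
\label{lem:denominator}
Let $v$ be a nonconstant meromorphic function on a compact Riemann surface,
and let $A,B$ be coprime nonzero polynomials, the larger of whose degrees
is~$n$.  Then
\[
\dv B(v)=\bigl(A(v)/B(v)\bigr)_\infty-n\,(v)_\infty.
\]
\end{lemma}
\begin{proof}
Where $v$ is finite, $A(v)$ and $B(v)$ are holomorphic and not both zero, so
the order of $B(v)$ is the pole order of their quotient.  At a pole of~$v$ the
same applies to $A(v)/v^n$ and $B(v)/v^n$.
\end{proof}

\begin{lemma}
\label{lem:delta}
For every $N\ge1$, one has $\dv(\Delta'/\Delta)=(j')_\infty-(j)_\infty$ on
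$X_0(N)$, and hence on any curve that covers it.
\end{lemma}
\begin{proof}
Both sides are supported on the cusps, where $j$ and $j'$ have poles.  As
$(\Delta'/\Delta)(j'/j)=(E_4'/E_4)^3$, it suffices to show that $E_4'/E_4$ has
a finite nonzero limit at each cusp $\gamma(\iinf)$, $\gamma\in\SL$.  By row
reduction, $\mat N001\gamma=\gamma_1\mat ab0d$ with $\gamma_1\in\SL$ and
$a,d>0$.  The modularity of~$E_4$ under $\gamma$ and~$\gamma_1$ gives
\[
\frac{E_4(N\gamma\tau)}{E_4(\gamma\tau)}
=d^{-4}\,\frac{E_4((a\tau+b)/d)}{E_4(\tau)}\longrightarrow d^{-4}
\qquad(\tau\to\iinf).\qedhere
\]
\end{proof}

The third lemma is needed only to put the general theorem into the special
forms stated in~\cite{M1}.

\begin{lemma}
\label{lem:poles}
If $X_0(N)$ has genus zero, then on $X_0(N^2)$ one has $(x)_\infty=N\,[0]$ and
$(x')_\infty=\sum_{k=1}^N[k/N]$.
\end{lemma}
\begin{proof}
The $\Gamma_0(N)$-orbit of~$0$ consists of the reduced fractions with
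denominator prime to~$N$, so it is also the $\Gamma_0(N^2)$-orbit.  Thus $x$
has a single pole on $X_0(N^2)$, necessarily of order~$N$.

The function $x'$ has degree~$N$ and a pole at each $k/N$, so it remains to
see that these $N$ cusps are distinct.  If $\mat ab{cN^2}d\in\Gamma_0(N^2)$
takes $k/N$ to~$l/N$, then $\mat a{bN}{cN}d\in\SL$ takes $k$ to~$l$.  After a
change of sign, $(ak+bN,\,cNk+d)=(l,1)$.  Modulo~$N$ this gives $d\equiv1$,
then $a\equiv1$, then $k\equiv l$.
\end{proof}

\section{The Twelfth Power of $h_N$}
\label{sec:twelfth}

Only one property of ${}_2F_1$ is required.  It is classical, and is proved
here to keep the argument self-contained.

\begin{proposition}
\label{prop:twelfth}
Near $\tau=\iinf$, one has
${}_2F_1(\frac1{12},\frac5{12};1;1728/j)=E_4^{1/4}$.  Consequently
\begin{equation}
\label{eq:twelfth}
h_N(x)^{12}=P(0)\,E_4^3/P(x)=P(0)\,\Delta/Q(x).
\end{equation}
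\end{proposition}
\begin{proof}
The function $t=1728/j=1-E_6^2/E_4^3$ is a local parameter at $q=0$.  Put
$\theta=t\,d/dt$, $u=E_4^{1/4}$ and $v=E_2E_4/E_6$.  Equations~(\ref{eq:ram})
give $q\,dt/dq=tE_6/E_4$, that is, $\theta=(E_4/E_6)\,q\,d/dq$.  They then
give
\[
12\,\theta u=(v-1)u,\qquad 12\,\theta v=-v^2-4v+\frac{6v-1}{1-t}.
\]
Therefore
\[
144\,\theta^2u=\bigl[12\,\theta v+(v-1)^2\bigr]u
=\frac{t}{1-t}\,(6v-1)u=\frac{t}{1-t}\,(72\,\theta u+5u),
\]
or $\theta^2u=t(\theta+\frac1{12})(\theta+\frac5{12})u$.  So $u=\sum u_nt^n$
has $u_0=1$ and $(n+1)^2u_{n+1}=(n+\frac1{12})(n+\frac5{12})u_n$, which
defines the hypergeometric series.  Formula~(\ref{eq:twelfth}) follows from
Definition~\ref{def:h} and $E_4^3/\Delta=P(x)/Q(x)$.
\end{proof}

\section{Key Results}
\label{sec:key}

Throughout this section $N>1$ and $X_0(N)$ has genus zero.

\begin{theorem}
\label{thm:main}
There is a function on $X_0(N^2)$ with divisor
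$\psi(N)\,[(x')_\infty-(x)_\infty]$.  If $f$ is any such function, then near
$\tau=\iinf$,
\begin{equation}
\label{eq:main}
h_N(x)=[f/f(\iinf)]^{-1/12}\,h_N(x').
\end{equation}
\end{theorem}
\begin{remark}
This is \cite[Thm.~5.3]{M1}, with equality in place of equivalence.  The
divisors $(x)_\infty,(x')_\infty$ are the liftings of the cusp $\tau=0$ along
the two coverings called $\phi_N,\phi_N'$ there.  By Lemma~\ref{lem:poles},
$\dv f=\psi(N)\sum_{k=1}^N([k/N]-[0])$.  With each $k/N$ reduced, this is the
second form of the divisor given there.
\end{remark}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
Consider the function
\begin{equation}
\label{eq:m}
m=\frac{\Delta'}{\Delta}\cdot\frac{Q(x)}{Q(x')}
\end{equation}
on $X_0(N^2)$.  Apply Lemma~\ref{lem:delta} to the first factor, and
Lemma~\ref{lem:denominator} to the fractions $j=P(x)/Q(x)$ and
$j'=P(x')/Q(x')$.  This yields
\begin{align*}
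\dv m&=\bigl[(j')_\infty-(j)_\infty\bigr]
+\bigl[(j)_\infty-\psi\cdot(x)_\infty\bigr]
-\bigl[(j')_\infty-\psi\cdot(x')_\infty\bigr]\\
&=\psi\cdot\bigl[(x')_\infty-(x)_\infty\bigr].
\end{align*}
So $f$ exists, and is a constant multiple of~$m$.  By~(\ref{eq:twelfth}),
taken at $\tau$ and at~$N\tau$, we have $m=[h_N(x')/h_N(x)]^{12}$
near~$\iinf$.  The quotient in brackets equals~$1$ at~$\iinf$.  Hence
$m=f/f(\iinf)$, and (\ref{eq:main}) follows on taking twelfth roots.
\end{proof}

Suppose next that $X_0(N^2)$ also has genus zero, and put $y=x_{N^2}$.  By
Lemma~\ref{lem:poles}, $(x)_\infty=N(y)_\infty$, so $x=R(y)$ for a polynomial
$R$ of degree~$N$ with $R(0)=0$.  By~(\ref{eq:fricke}), $x'=y^N/S(y)$, where
$S(y)=y^NR(\kappa_{N^2}/y)/\kappa_N$ is a polynomial of degree less than~$N$
with $S(0)\neq0$.

\begin{theorem}[{\cite[Thm.~5.1]{M1}}]
\label{thm:rational}
If $X_0(N^2)$ has genus zero, then for $y$ near~$0$,
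\[
h_{N^2}(y)=h_N(R(y))=[S(y)/S(0)]^{-\psi(N)/12}\,h_N\bigl(y^N/S(y)\bigr).
\]
\end{theorem}
\begin{proof}
The fraction $j=P(R(y))/Q(R(y))$ is in lowest terms, since $P,Q$ have no
common root.  So the first equality is the definition of~$h_{N^2}$.  By
Lemma~\ref{lem:denominator},
$\dv S(y)=(x')_\infty-N(y)_\infty=(x')_\infty-(x)_\infty$.  So the second is
Theorem~\ref{thm:main} with $f=S(y)^{\psi}$.
\end{proof}

In any genus, the multiplier can be read off from the two denominators
in~(\ref{eq:PQ}).

\begin{proposition}
\label{prop:explicit}
In Theorem~\ref{thm:main} one may take $f=Q^*(x)/Q(x')$, and then
$f(\iinf)=N^{12}$.  That is,
\begin{equation}
\label{eq:explicit}
h_N(x)=N\,\bigl[Q^*(x)/Q(x')\bigr]^{-1/12}\,h_N(x').
\end{equation}
\end{proposition}
\begin{remark}
Let $e(\mathfrak c)$ be the pole order of~$j$ at a cusp $\mathfrak c$ of
$X_0(N)$, i.e., its width.  Then
$Q(z)=\prod(z-x(\mathfrak c))^{e(\mathfrak c)}$ and
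$Q^*(z)=\prod(z-x(\mathfrak c))^{e(w_N\mathfrak c)}$, the products being over
$\mathfrak c\neq[0]$.  So $f$ is the product in \cite[Prop.~5.4]{M1}, where
these two exponents are written $e_{d,N}$ and $e_{N/d,N}$.
\end{remark}
\begin{proof}[Proof of Proposition~\ref{prop:explicit}]
By Lemmas \ref{lem:denominator} and~\ref{lem:delta}, both $Q^*(x)/Q(x)$ and
$\Delta'/\Delta$ have divisor $(j')_\infty-(j)_\infty$.  Hence
$\Delta'/\Delta=c\,Q^*(x)/Q(x)$ for a constant~$c$, and (\ref{eq:m}) becomes
$m=c\,Q^*(x)/Q(x')$.

To find~$c$, replace $\tau$ by $w_N\tau$.  The functions
$x,j,j',\Delta'/\Delta$ then have leading terms
$q^{-1},q^{-N},q^{-1},N^{-12}q^{1-N}$.  The first three show that
$\deg Q=\psi-N$ and $\deg Q^*=\psi-1$, and the fourth that $c=N^{-12}$.
\end{proof}

The identities are now proved.  The equivalence of \cite[Def.~5.2]{M1} also
asserts something about differential equations: the two sides
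of~(\ref{eq:main}) are the normalized analytic solutions at~$\iinf$ of
Fuchsian equations on $X_0(N^2)$ with the same exponents.  Each equation is to
have $\tau$ as a ratio of solutions, and to be singular just at the cusps and
elliptic points, with exponent difference $0$ at a cusp and $1/k$ at an
elliptic point of order~$k$.  Since the two sides are equal, one such equation
suffices.  For completeness we recall the standard construction.

\begin{proposition}
\label{prop:ode}
On $X_0(N)$, and on $X_0(N^2)$, the space $V=(\CC+\CC\tau)\,h_N(x)$ is the
solution space of a second-order Fuchsian equation.  The equation is
nonsingular away from the cusps and elliptic points.  Its exponents are
$0,1/k$ at an elliptic point of order~$k$, and $n\psi/12,n\psi/12$ at a cusp
having multiplicity $n\ge0$ in~$(x)_\infty$.
\end{proposition}
\begin{proof}
The function $\Delta/Q(x)$ has weight~$12$ and no zero or pole on~$\HH$.
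By~(\ref{eq:twelfth}), $u=h_N(x)$ extends to~$\HH$ without zeros, and
$u(\gamma\tau)$ is a constant times $(c\tau+d)u(\tau)$ for
$\gamma=\mat abcd\in\Gamma_0(N)$.  So $V$ is stable under $\Gamma_0(N)$, and
the monic second-order operator in $d/dx$ with kernel~$V$ has invariant
coefficients.

If $\tau_0\in\HH$ has stabilizer of order $k\ge1$ modulo~$\pm I$, a local
parameter is $t=[(\tau-\tau_0)/(\tau-\bar\tau_0)]^k$.  The basis
$(\tau-\bar\tau_0)u$, $(\tau-\tau_0)u$ of~$V$ consists of eigenvectors of the
stabilizer, so it has the form $U_1(t)$, $t^{1/k}U_2(t)$, with $U_1,U_2$
analytic and nonzero at $t=0$.  At a cusp $\gamma(\iinf)$, with
$\gamma\in\SL$,
\[
V\circ\gamma=(\CC+\CC\tau)\,[\Delta(\tau)/Q(x(\gamma\tau))]^{1/12}.
\]
In the local parameter~$t$, a power of~$q$, the order of $\Delta(\tau)$ is the
pole order of~$j$.  So the bracket has order $n\psi$ by
Lemma~\ref{lem:denominator}, and there is a basis $t^{n\psi/12}U(t)$,
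$t^{n\psi/12}U(t)\log t$ with $U$ analytic and $U(0)\neq0$.  These local bases
show that the coefficients are meromorphic and that the singular points are
regular, with the stated exponents.
\end{proof}

At $\iinf$ the solution $\tau u$ is logarithmic, so $u$ is the unique
normalized analytic one.  This completes the proof of \cite[Thm.~5.3]{M1} as
originally worded.

\section{Explicit Formulas: The Cases $N=2,\dots,7$}
\label{sec:explicit}

\subsection{The transformations}
For $N=2,3,4,5$ the appendix shows that $S(0)^{\psi/12}=N$, and
Theorem~\ref{thm:rational} reads
\begin{equation}
\label{eq:small}
h_N(R(y))=N\,S(y)^{-\psi/12}\,h_N\bigl(y^N/S(y)\bigr),
\end{equation}
with $\psi/12=\frac14,\frac13,\frac12,\frac12$ respectively.  These are the
quadratic, cubic, quartic and quintic identities of \cite[Props.~6.1
and~1.1]{M1}.

Since $j'=P(\kappa_N/x)/Q(\kappa_N/x)$, the polynomial $Q^*(z)$ is
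proportional to $z^{\psi}Q(\kappa_N/z)$.  So for $N=6,7$,
formula~(\ref{eq:explicit}) becomes
\begin{align*}
h_6(x)&=6\left[\frac{x^6(x+8)^2(x+9)^3}{x'(x'+8)^3(x'+9)^2}\right]^{-1/12}
h_6(x'),\\
h_7(x)&=7\,\bigl[x^7/x'\bigr]^{-1/12}\,h_7(x').
\end{align*}
These are \cite[Props.~6.3 and~6.4]{M1}, where $x,x'$ are written in Fricke's
two-valued parametrization.  The agreement of accessory parameters observed
there needs no separate check: both equations have the solution space~$V$.

\subsection{The functions}
To identify $h_N$ as a Gauss or Heun function, apply
Proposition~\ref{prop:ode} on $X_0(N)$.  The finite singular points
$a_1,\dots,a_r$ are the roots of~$Q$, the simple roots of~$P$, and the simple
roots of $P-1728Q$.  Their exponents are $0,\rho_i$, with
$\rho_i=0,\frac13,\frac12$ respectively.  Hence
\begin{equation}
\label{eq:ode}
\left\{\frac{d^2}{dz^2}+\sum_{i=1}^r\frac{1-\rho_i}{z-a_i}\,\frac{d}{dz}
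+\frac{\Pi(z)}{\prod_{i=1}^r(z-a_i)}\right\}h_N=0,
\end{equation}
where the exponents at infinity force the polynomial $\Pi$ to have degree
$r-2$ and leading coefficient $(\psi/12)^2$.  For $N=2,3,4$ this
determines~$\Pi$.  For $N=5,6,7$ the remaining coefficient is fixed by the
linear term of~$h_N$, which by Definition~\ref{def:h} is $-z/50$, $-z/12$,
$-z/21$.  The results are as follows.
\[
\begin{array}{c|l|c|l}
N&\prod_{a_i\neq0}(z-a_i)&\rho_i\ (a_i\neq0)&\Pi(z)\\ \hline
2&z+64&1/2&1/16\\
3&z+27&1/3&1/9\\
4&z+16&0&1/4\\
5&z^2+22z+125&1/2&(z+10)/4\\
6&(z+8)(z+9)&0&z+6\\
7&z^2+13z+49&1/3&(4z+21)/9
\end{array}
\]
For $N=5,6,7$, comparing coefficients in~(\ref{eq:ode}) gives the three-term
recurrences by which $h_N$ is described in~\cite{M1}.  For $N=2,3,4$ the
equation is hypergeometric, and $h_N(z)$ is respectively
\[
{}_2F_1(\tfrac14,\tfrac14;1;-z/64),\qquad
{}_2F_1(\tfrac13,\tfrac13;1;-z/27),\qquad
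{}_2F_1(\tfrac12,\tfrac12;1;-z/16).
\]
In particular, by Pfaff's transformation,
\[
h_3(z)=3\,(z+27)^{-1/3}\,{}_2F_1\bigl(\tfrac13,\tfrac23;1;z/(z+27)\bigr).
\]
Here $x+27=(y+3)^3$ and $x'+27=(y+9)^3/S(y)$.  Substitution
in~(\ref{eq:small}) gives Ramanujan's identity~(\ref{eq:cubic}), with
$\xi=y/(y+9)$.

\section{Extensions}
\label{sec:extensions}

Because the proof of Theorem~\ref{thm:main} uses no description of the cusps,
it applies equally to noncongruence subgroups.  Let $G,\tilde G$ be genus-zero
subgroups of the modular group, of finite indices $\psi,\tilde\psi$, with
Hauptmoduln $x,\tilde x$ vanishing at~$\iinf$.  Write
$j=P(x)/Q(x)=\tilde P(\tilde x)/\tilde Q(\tilde x)$ in lowest terms, and
define $h,\tilde h$ as in Definition~\ref{def:h}.  Let $N\ge1$ be arbitrary.

\begin{proposition}
On any modular curve covering $X_0(N)$ on which $x$ and $\tilde x'$ are
defined, $[\tilde h(\tilde x')/h(x)]^{12}$ extends to a meromorphic function
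with divisor $\tilde\psi\cdot(\tilde x')_\infty-\psi\cdot(x)_\infty$.
\end{proposition}
\begin{proof}
By Proposition~\ref{prop:twelfth}, it is a constant times
$(\Delta'/\Delta)\,Q(x)/\tilde Q(\tilde x')$.  Apply Lemmas
\ref{lem:denominator} and~\ref{lem:delta} to the three factors.  The terms
$(j)_\infty$ and $(j')_\infty$ cancel as before.
\end{proof}

The choice $G=\tilde G=\Gamma_0(M)$ gives a transformation of degree~$N$
for~$h_M$, whatever the genus of $X_0(MN)$.  The cases of genus zero are the
ones tabulated in~\cite{M2}.

\appendix
\section*{Appendix. Hauptmoduln}

The following polynomials are classical~\cite{Fricke}, and are given in the
normalization of \cite[Appendix]{M1}.  They are used only in the examples.
One has $\kappa_6=72$ and $\kappa_7=49$.
\[
\begin{array}{c|l|l}
N&P(z)&Q(z)\\ \hline
2&(z+16)^3&z\\
3&(z+3)^3(z+27)&z\\
4&(z^2+16z+16)^3&z(z+16)\\
5&(z^2+10z+5)^3&z\\
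6&(z+6)^3(z^3+18z^2+84z+24)^3&z(z+8)^3(z+9)^2\\
7&(z^2+5z+1)^3(z^2+13z+49)&z
\end{array}
\]
\[
\begin{array}{c|l|l}
N&S(y)&R(y)\\ \hline
2&y+16&y\,S(y)\\
3&y^2+9y+27&y\,S(y)\\
4&(y+2)(y^2+4y+8)&y(y+4)(y^2+4y+8)\\
5&y^4+5y^3+15y^2+25y+25&y\,S(y)
\end{array}
\]

\end{document}
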